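\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}_g}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\ord}{{\rm ord}}

\begin{document}

\title{Divisors on the moduli space of hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an integer $g\ge 2$ and an algebraically closed field $k$ with
${\rm char}(k)\ne 2$, and put $n=2g+2$. Let $V$ be the vector space of binary
forms of degree $n$, and let $V_{sm}\subset V$ and $\P(V)_{sm}\subset\P(V)$ be
the open sets of \emph{smooth} forms, that is, forms with $n$ distinct roots.
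The coarse moduli space of hyperelliptic curves of genus $g$ is the normal
affine variety
$$H_g=\P(V)_{sm}/PGL_2 .$$
A smooth form $f$ is \emph{without automorphisms} if no non-trivial element of
$PGL_2$ preserves the set of its roots. The points $[f]$ given by such forms
make up the open subset $H_g^0$ of curves whose only non-trivial automorphism is
the hyperelliptic involution.

Gorchinskiy and Viviani proved in \cite[theorems 4.7 and 4.10]{GV1} that
\begin{equation}\label{main}
\Pic(H_g)=0,\qquad
\Cl(H_g)\cong\Pic(H_g^0)\cong
\begin{cases}
\Z/(4g+2)\Z&\text{if } g\ge 3,\\
\Z/5\Z&\text{if } g=2.
\end{cases}
\end{equation}
They assume that ${\rm char}(k)$ does not divide $2g+2$. For $\Pic(H_g)$ and for
$\Cl(H_2)$ they also assume that it does not divide $2g+1$. Their proof computes
an equivariant Picard group, stratifies $H_g\setminus H_g^0$ by ramification
data, and descends line bundles to the smooth variety $H_g^0$. In genus $2$ it
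relies moreover on Igusa's description of $H_2$ (\cite{Igu}). The published
version \cite{GV2} has the same plan, but starts from the Picard group of the
moduli stack $\HH$, computed by Arsie and Vistoli (\cite{AV}).

We give a direct proof of \eqref{main} by factoring polynomials (theorems
\ref{class} and \ref{picard}). Prime divisors of $H_g$ correspond to irreducible
invariants of binary forms, and the class of a divisor is read off from the
degree of the invariant. The main point is proposition \ref{one}: at every form
without automorphisms, some rational invariant of degree \emph{one} is regular
and non-zero. It is written down as a sum over the orderings of the roots. It
supplies both the local equations of all the divisors of $H_g^0$ and a generator
of the class group. Thus the proof needs no linearizations, descent or stacks,
and it uses neither the smoothness of $H_g^0$ nor Igusa's theorem.

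The argument works whenever ${\rm char}(k)\ne 2$. The only extra step needed for
this is lemma \ref{wild}, which can be skipped under the hypotheses of
\cite{GV1}. For general $g$ we know of no earlier proof that $\Pic(H_g)=0$ when
${\rm char}(k)$ divides $2g+1$.

Three ideas are kept from \cite{GV1}: bounding the dimension of
$H_g\setminus H_g^0$ (here by a shorter count), splitting its divisorial part
for $g=2$ into fifteen pieces by ordering the roots, and testing Cartier
divisors at forms with cyclic symmetry. The relation between class groups and
graded factorial rings is familiar from the theory of Cox rings (see for
instance \cite{Arz}). The sum in proposition \ref{one} is a form of the
averaging that proves Hilbert's theorem 90.

Section 2 collects what we need about invariants. The class group is computed in
section 3 and the Picard group in section 4. Section 5 is a complement, not used
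for \eqref{main}. It recovers, in the same spirit, the generator of $\Pic(\HH)$
found in \cite{GV1}.

\section{Generalities about invariants of binary forms}

Let $R=k[V]^{SL_2}$. By an \emph{invariant} we mean a non-zero homogeneous
element of $R$, and by a \emph{rational invariant} a quotient of two invariants.
The degree of the quotient is the difference of the degrees.

Write a form as a product $l_1\cdots l_n$ of linear forms and put
$[ij]=\det(l_i,l_j)$. By the fundamental theorem on symmetric polynomials,
$F\mapsto F(l_1\cdots l_n)$ identifies the homogeneous polynomials of degree $m$
on $V$ with the symmetric polynomials in $l_1,\dots,l_n$ that are homogeneous of
degree $m$ in each $l_i$. This identification commutes with $SL_2$. For example,
the discriminant $\Delta=\prod_{i<j}[ij]^2$ is an invariant of degree
$2n-2=4g+2$. The following facts are classical.

\begin{lem}\label{ufd}
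The irreducible factors in $k[V]$ of an invariant are invariants. The
discriminant is irreducible.
\end{lem}
\begin{proof}
The factors are homogeneous. The group $SL_2$ fixes each of them up to a scalar
because it is connected, and the scalar is $1$ because $SL_2$ has no non-trivial
characters. A non-constant factor of $\Delta$ is, up to a scalar, a symmetric
product of brackets, so all the $[ij]$ occur in it with the same exponent. This
exponent is not $1$, since a transposition changes the sign of
$\prod_{i<j}[ij]$.
\end{proof}

Let $\PP$ be a set of representatives, up to scalars, of the irreducible
invariants other than $\Delta$. Every rational invariant has a unique expression
$$\Phi=c\,\Delta^b\prod_{P\in\PP}P^{v_P(\Phi)},\qquad c\in k^*,\quad
b,\,v_P(\Phi)\in\Z .$$
We call $\Phi$ a \emph{unit at} the smooth form $f$ if it is regular and
non-zero at $f$, that is, if $v_P(\Phi)=0$ whenever $P(f)=0$.

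By the definition of the quotient, the coordinate ring of $H_g$ is the degree
zero part of $R[1/\Delta]$. So $H_g$ is the open set $\Delta\ne 0$ of
${\rm Proj}\,R$, and $k(H_g)^*$ is the group of rational invariants of degree
zero. By lemma \ref{ufd}, the minimal non-zero homogeneous primes of $R$ are
those generated by an irreducible invariant. Hence the prime divisors of $H_g$
are the
$$Z_P=\{[f]: P(f)=0\},\qquad P\in\PP .$$
The local ring along $Z_P$ consists of the fractions of degree zero with
denominator prime to $P$, so it is the valuation ring of $v_P$ on $k(H_g)$.
Therefore
\begin{equation}\label{ord}
v_P(h)=e_P\cdot\ord_{Z_P}(h)\qquad\text{for all } h\in k(H_g)^*,
\end{equation}
where $e_P$ is the least positive value of $v_P$ on $k(H_g)^*$.

\begin{pro}\label{one}
For every smooth form $f$ without automorphisms there is a rational invariant
$Q$ of degree $1$ which is a unit at $f$.
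\end{pro}
\begin{proof}
An ordered $n$-tuple of distinct points of $\P^1$ is determined up to $PGL_2$ by
its cross-ratios $c_i=[13][2i]/([23][1i])$, $4\le i\le n$. Since $f$ has no
automorphisms, the $n!$ orderings of its roots give $n!$ distinct points of
$k^{n-3}$. Choose a polynomial $\varphi$ that vanishes at all of these points
except exactly one. For $j$ large,
$$T=\Delta^j\,\varphi(c_4,\dots,c_n)\,[12][34]\cdots[n-1,n]$$
is an $SL_2$-invariant polynomial in $l_1,\dots,l_n$, homogeneous of degree
$j(4g+2)+1$ in each of them. The sum
$F=\sum_{s\in S_n}T(l_{s(1)},\dots,l_{s(n)})$ is symmetric, and at a
factorization of $f$ exactly one of its terms is non-zero. So $F$ is an
invariant with $F(f)\ne 0$, and we take $Q=F/\Delta^j$.
\end{proof}

At a form with automorphisms, the degrees of the units can be restricted. We
identify a form $f(X,Y)$ with the polynomial $f(x)=f(x,1)$, so that the smooth
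forms are the polynomials of degree $n$ or $n-1$ with simple roots. The matrix
${\rm diag}(t,t^{-1})$ turns $f(x)$ into $t^{-n}f(t^2x)$. Hence an invariant $F$
of degree $m$ satisfies
\begin{equation}\label{weight}
F(f(\lambda x))=\lambda^{(g+1)m}F(f(x)),\qquad \lambda\in k^* .
\end{equation}
This has a standard consequence (compare \cite[lemma 3.1]{BDP}).

\begin{lem}\label{tame}
Let $F$ be an invariant of degree $m$ with $F(f)\ne 0$.
\begin{itemize}
\item[(i)] If $f(-x)=(-1)^gf(x)$, then $m$ is even.
\item[(ii)] If $f$ is a polynomial in $x^r$, where $r$ divides $2g+1$ and
$r\ne0$ in $k$, then $r$ divides $m$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), formula \eqref{weight} with $\lambda=-1$ gives
$(-1)^{gm}=(-1)^{(g+1)m}$. For (ii), take $\lambda$ of order $r$. Then $r$
divides $(g+1)m$, and $g+1$ is prime to $2g+1$.
\end{proof}

\section{The moduli space and its divisor class group}

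We first find the prime divisors that are lost in passing from $H_g$ to $H_g^0$.

\begin{pro}\label{aut}
If $g\ge 3$, every $Z_P$ meets $H_g^0$. If $g=2$, there is exactly one
exception $Z_E$. The invariant $E$ has degree $15$, and all the other
irreducible invariants of sextics have even degree.
\end{pro}
\begin{proof}
Let $U\subset(\P^1)^n$ be the set of $n$-tuples of distinct points. It is a
finite \'etale cover of $\P(V)_{sm}$ with group $S_n$. The preimage of the set
of forms with automorphisms is the union, over $s\in S_n\setminus\{1\}$, of the
sets
$$U_s=\{x\in U:\ \text{some }\sigma\in PGL_2\text{ satisfies }
\sigma(x_i)=x_{s(i)}\text{ for all } i\}.$$
These are closed, being defined by equalities of cross-ratios. Such a $\sigma$
satisfies $\sigma\ne1$ and $\sigma^{n!}=1$, so it varies in a subset of $PGL_2$
of dimension at most $2$. Given $\sigma$, the point $x$ is determined by one
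coordinate from each cycle of $s$. For a cycle of length one, this coordinate is
one of the at most two fixed points of $\sigma$. Thus
$$\dim U_s\le 2+\#\{\text{cycles of $s$ of length}>1\}\le 2+n/2 .$$
So $U_s$ has codimension at least $2$, unless $n=6$ and $s$ is one of the $15$
products of three disjoint transpositions. This settles the case $g\ge 3$.

Let $n=6$ and $s=(12)(34)(56)$. A unique $\sigma$ exchanges $x_1$ with $x_2$ and
$x_3$ with $x_4$: in a coordinate where $x_1=0$ and $x_2=\infty$, it is the
involution $z\mapsto x_3x_4/z$. So $U_s$ is a dense open subset of the graph
$x_6=\sigma(x_5)$ of a rational function of $x_1,\dots,x_5$. Its closure is
therefore an irreducible hypersurface of degree one in $x_6$, and the same holds
for all $15$ permutations. These hypersurfaces are distinct. Indeed
$U_s\cap U_t\subset U_{st}$, and for $s\ne t$ the permutation $st$ is
non-trivial and even, so that $U_{st}$ has codimension at least $2$.

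Since $S_6$ permutes the $15$ sets $U_s$ transitively, their union is the
preimage of a single $Z_E$. The polynomial $E(l_1\cdots l_6)$ vanishes to order
one along each of them, because the cover is \'etale. It is not divisible by any
$[ij]$, because $E$ is not divisible by $\Delta$. Hence its degree in $l_6$,
which is $\deg E$, equals $15$.

Finally, in a coordinate where $\sigma(z)=-z$, a smooth zero of $E$ is an even
polynomial. By lemma \ref{tame}(i) every invariant of odd degree vanishes at all
such forms, and so is divisible by $E$.
\end{proof}

\begin{teo}\label{class}
The groups $\Pic(H_g^0)$ and $\Cl(H_g^0)$ coincide and are cyclic of order $d$,
where $d=4g+2$ for $g\ge 3$ and $d=5$ for $g=2$. Restriction gives an
isomorphism $\Cl(H_g)\to\Cl(H_g^0)$.
\end{teo}
\begin{proof}
Let $[f]\in Z_P\cap H_g^0$ and take $Q$ as in proposition \ref{one}. The
rational function $h=P/Q^{\deg P}$ has $v_P(h)=1$, and $v_{P'}(h)=0$ for every
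other $P'\in\PP$ that vanishes at $f$. By \eqref{ord}, $e_P=1$ and $h$ is a
local equation of $Z_P$ at $[f]$. In particular $\Pic(H_g^0)=\Cl(H_g^0)$.

Since these $e_P$ equal $1$, proposition \ref{aut} shows that a divisor
$\sum m_PZ_P$ of $H_g^0$ is principal if and only if $\prod P^{m_P}$ can be
brought to degree zero by multiplying it by a power of $\Delta$ and, for $g=2$,
a power of $E$. Now $\deg\Delta=4g+2$, and $\gcd(10,15)=5$. Hence
$$\Cl(H_g^0)\longrightarrow\Z/d\Z,\qquad
\sum m_PZ_P\longmapsto\sum m_P\deg P$$
is well defined and injective. It is surjective, because the restriction of
$\sum v_P(Q)Z_P$ is sent to $\deg Q=1$.

For $g\ge 3$ the varieties $H_g$ and $H_g^0$ have the same prime divisors, hence
the same class group. For $g=2$ it remains to see that $Z_E$ is principal. As
$E$ is the only irreducible invariant of odd degree, $v_E$ is even on rational
invariants of degree zero. Since $E^2/\Delta^3$ has degree zero, $e_E=2$ and the
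divisor of $E^2/\Delta^3$ is $Z_E$.
\end{proof}

\section{The Picard group of the moduli space}

\begin{teo}\label{picard}
$\Pic(H_g)=0$.
\end{teo}
\begin{proof}
Let $D=\sum m_PZ_P$ be a Cartier divisor and put $\Phi=\prod P^{e_Pm_P}$. Let
$f$ be any smooth form and $h$ a local equation of $D$ at $[f]$. By \eqref{ord},
$\Phi/h$ is a unit at $f$. So $\deg\Phi=\deg(\Phi/h)$ is the difference of the
degrees of two invariants that do not vanish at $f$.

Write $2g+1=qr$, where $q$ is the largest power of ${\rm char}(k)$ dividing
$2g+1$ (and $q=1$ in characteristic zero). Choose distinct elements
$b_1,b_2,\ldots\in k^*$. We apply the preceding observation to the following
smooth forms.
\begin{itemize}
\item Take $f=\prod_{i=1}^{g+1}(x^2-b_i)$ for $g$ even and
$f=x\prod_{i=1}^{g}(x^2-b_i)$ for $g$ odd. By lemma \ref{tame}(i), $2$ divides
$\deg\Phi$.
\item Take $f=\prod_{i=1}^{q}(x^r-b_i)$. By lemma \ref{tame}(ii), $r$ divides
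$\deg\Phi$.
\item If $q>1$, take $f=(x^q+2x)^r-1$, which is prime to its derivative
$2r(x^q+2x)^{r-1}$. By lemma \ref{wild} below, $q$ divides $\deg\Phi$.
\end{itemize}
The numbers $2,r,q$ are pairwise coprime, so $\deg\Phi=j(4g+2)$ for some integer
$j$. Then $\Phi/\Delta^j$ is a rational function on $H_g$, and by \eqref{ord}
its divisor is $D$.
\end{proof}

\begin{lem}\label{wild}
Let $2g+1=qr$, where $q>1$ is a power of ${\rm char}(k)$. If an invariant $F$ of
degree $m$ does not vanish at $f=(x^q+2x)^r-1$, then $q$ divides $m$.
\end{lem}
\begin{proof}
Consider the polynomial
$$G(\varepsilon,a,t)=F\big((x^q+\varepsilon x^2+2ax)^r-t\big),$$
for which $G(0,1,1)=F(f)\ne0$. The translation $x\mapsto x-a/\varepsilon$ does
not change the value of $F$. It turns $x^q+\varepsilon x^2+2ax$ into
$x^q+\varepsilon x^2-u/\varepsilon^q$, where $u=a^q+a^2\varepsilon^{q-1}$. So
$G$ is a finite sum
$$G=\sum_{j\ge j_0}\varepsilon^jG_j(u,t),\qquad j_0\in\Z,$$
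where the $G_j$ are polynomials and $G_{j_0}\ne 0$. Since $u\equiv a^q$ modulo
$\varepsilon$, the term of lowest order in $\varepsilon$ of
$G(\varepsilon,a,t)$ is $\varepsilon^{j_0}G_{j_0}(a^q,t)$. Therefore $j_0=0$ and
$G(0,a,t)=G_0(a^q,t)$. Now \eqref{weight} gives, for all $\lambda\in k^*$,
$$\lambda^{gm}F(f)=F\big(\lambda^{2g+1}f(x/\lambda)\big)
=G(0,\lambda^{q-1},\lambda^{qr})=G_0(\lambda^{q(q-1)},\lambda^{qr}).$$
The last expression is a polynomial in $\lambda^q$. So $q$ divides $gm$, and $g$
is prime to $q$.
\end{proof}

This completes the proof of \eqref{main}.

\section{The moduli stack and a generator of its Picard group}

In this section we use the presentation
$\HH=[V_{sm}/(GL_2/\mu_{g+1})]$ of \cite[theorem 4.1]{AV}. The family over
$V_{sm}$ is $y^2=f(X,Y)$, where $y$ has degree $g+1$, and $A\in GL_2$ acts on it
by $(f,(X,Y),y)\mapsto(f\circ A^{-1},A(X,Y),y)$.

In the next statement, the order of the group is due to Arsie and Vistoli
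(\cite[theorem 5.1]{AV}, for ${\rm char}(k)$ not dividing $2g+2$). The rest is
\cite[theorem 5.7 and corollary 5.9]{GV1}, reproved over $\mathbb{C}$ by
Cornalba (\cite{Cor}) by means of stable curves. We combine a standard
computation with units (see \cite[lemma 6]{Pla}) with the classical
differentials on $y^2=f$ (for the Hodge bundle, compare \cite[section 5]{GK}).

\begin{teo}
The group $\Pic(\HH)$ is cyclic, of order $4g+2$ for $g$ even and $8g+4$ for $g$
odd. For a family $\pi:\F\to S$ with Weierstrass divisor $W$, put
$$\GG(\pi)=
\begin{cases}
\pi_*\big(\omega_{\F/S}^{g+1}(-(g-1)W)\big)&\text{for $g$ even},\\[2pt]
\pi_*\big(\omega_{\F/S}^{(g+1)/2}(-\tfrac{g-1}{2}W)\big)&\text{for $g$ odd}.
\end{cases}$$
Then $\GG$ is a generator. The Hodge line bundle $\det\pi_*\omega_{\F/S}$ equals
$\GG^{g/2}$ for $g$ even and $\GG^g$ for $g$ odd. The subgroup it generates has
index $2$ if $4$ divides $g$, and index $1$ otherwise.
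\end{teo}
\begin{proof}
A $GL_2$-linearized line bundle on the open set $V_{sm}\subset V$ has a nowhere
vanishing section $\eta$. The quotient $A^*\eta/\eta$ is a unit on
$GL_2\times V_{sm}$. Since $\det$ and $\Delta$ are irreducible, it has the form
$c\det(A)^j\Delta^b$, and putting $A=1$ gives $c=1$ and $b=0$. Call $j$ the
weight of $\eta$. Every integer occurs as a weight, and the weight determines
the linearized bundle. The section $\eta$ is unique up to constants and powers
of $\Delta$, and $\Delta(f\circ A)=\det(A)^{n(n-1)}\Delta(f)$. The group scheme
$\mu_{g+1}$ acts trivially if and only if $g+1$ divides $2j$. So the weight
gives an isomorphism
$$\Pic(\HH)\cong w\Z/(g+1)(4g+2)\Z,$$
where $w=g+1$ for $g$ even and $w=(g+1)/2$ for $g$ odd.

Let $\theta=Y\,dX-X\,dY$, so that $A^*\theta=\det(A)\,\theta$. In the chart
$Y=1$ the differential $\theta/y=dx/y$ generates the relative canonical sheaf,
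and $y$ is an equation of $W$. The same holds in the chart $X=1$. Hence $\GG$ is
trivialized by $\theta^{g+1}/y^2$ for $g$ even and by $\theta^{(g+1)/2}/y$ for
$g$ odd. This section has weight $w$, so $\GG$ is a generator.

The differentials $X^iY^{g-1-i}\theta/y$, $0\le i\le g-1$, form a basis of
$\pi_*\omega$. Their exterior product has weight $g(g-1)/2+g=g(g+1)/2$, which
gives the stated exponents. The index is $\gcd(g/2,4g+2)=\gcd(g/2,2)$ for $g$
even and $\gcd(g,8g+4)=1$ for $g$ odd.
\end{proof}

\end{document}
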